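\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{statement}{Statement}
\newcommand{\Nt}{N^{tot}}

\title{Decay of metastable phase on heterogeneous centers\\
with arbitrary activity spectrum: all universal solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay of a supersaturated vapor on heterogeneous centers with an
arbitrary spectrum of activities is studied. The two known universal
solutions, the pseudo homogeneous one and that of a wide spectrum, are
shown to be the ends of a one-parameter family. For centers equally
sensitive to the supersaturation it is proved that no other limit law
can appear at high or low concentration of the centers. A necessary and
sufficient condition for each law is found, together with the
asymptotically exact number of droplets. It is also proved that this
number, as a function of the concentration, determines the whole activity
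spectrum. For centers of arbitrary sensitivities it is proved that adding
centers never lowers the total number of droplets. The nucleation rate is
taken to be quasistationary, but the activation barrier is not linearized.
\end{abstract}

\section{Introduction}

We work within the classical theory of nucleation and consider a closed
system in which the supersaturation is created instantaneously. Droplets
appear on heterogeneous centers until the centers are used up or the
vapor is depleted. For one sort of centers this process was described by
Kuni, Novozhilova and Terent'ev \cite{KNT}. Further bibliography is given
in \cite{K2}.

For a continuous spectrum of activities the kinetic equations were
formulated by Kurasov \cite{K1}. He replaced the density of the centers by
a constant up to some maximal activity, and solved the resulting system by
iterations and by a monodisperse approximation. He found two solutions
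free of parameters. In the pseudo homogeneous solution the centers are not
exhausted. In the solution for a wide spectrum the vapor is consumed by
droplets born at the very beginning. The same methods are used in
\cite{K3,K4}, where the error of the monodisperse approximation is
estimated from the pseudo homogeneous case. It is also suggested in
\cite{K4} that counting droplets could give information about the centers.

These works leave open which spectra really lead to the two universal
solutions, whether other such solutions exist, and what the number of
droplets says about the spectrum. We answer these questions with no
assumption on the shape of the spectrum. For free-molecular growth the
results are as follows.
\begin{itemize}
\item
There is one universal solution for each $\beta\in[0,1]$. Those of
\cite{K1} are $\beta=0$ and $\beta=1$. Let the concentration $c$ of the
centers tend to $\infty$ or to $0$. The size spectrum has a limit form if
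and only if the number of droplets varies regularly with $c$. The form is
then one of these solutions, and the exponent is $3/(3+\beta)$. An
equivalent condition is given in terms of the tail of the activity
spectrum (Statement \ref{s:main}).
\item
The number of droplets as a function of $c$ determines the activity
spectrum uniquely (Statement \ref{s:inv}).
\item
For every spectrum this number lies between the values given by two
algebraic equations. The bounds coincide for the universal solutions,
whose droplet numbers are found in closed form to within $0.65\%$
(Statements \ref{s:Q} and \ref{s:const}).
\item
Adding centers never lowers the total number of droplets. Multiplying the
concentration by $c>1$ multiplies this number by a factor between
$c^{3/4}$ and $c$, and both exponents are sharp (Statement \ref{s:add}).
\end{itemize}
The first three results assume, as \cite{K1} does, that the nucleation
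rates on all centers depend on the supersaturation in the same way. The
last one does not.

Some of the ideas come from other problems. Power-law activation spectra
were used by Twomey \cite{Tw} for rising cloud air, and extreme value laws
were applied to nucleation sites by Sear \cite{Se}. The selection of
self-similar solutions by regular variation follows the pattern of
Niethammer and Pego \cite{NP} for ripening and of Menon and Pego \cite{MP}
for coagulation. Section 4 uses the single-crossing criterion for convex
inequalities \cite{KN}, and Section 5 adapts the sliding method of
Berestycki and Nirenberg \cite{BN}.

The physical assumptions are those of \cite{K1}:
\begin{itemize}
\item the system is isothermal and uniform in space;
\item the nucleation rate is quasistationary, and a center carries at most
one droplet;
\item after solvatation the vapor is consumed only by droplets, which start
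from a negligible size and grow regularly.
\end{itemize}
A unit volume is considered. The supersaturation is $\zeta$, and its value
after solvatation is $\Phi_*$. Numbers of centers and of droplets are
measured in units of the density $n_\infty$ of the saturated vapor.

A droplet of size $\rho$ contains $\rho^p$ molecules, and $d\rho/dt$ is
proportional to $\zeta$ and independent of $\rho$. Free-molecular growth
has $p=3$, and diffusional growth in a uniform vapor has $p=3/2$. We allow
any $p>1$. Time is replaced by the size $z$ of a droplet born at the
initial moment, so that a droplet born at $x$ has the size $z-x$.

\section{Condensation equations system}

Let $\eta(dw)$ be the distribution of the centers over their types $w$, and
let $G=\Phi_*-\zeta$ be the depletion of the vapor. Let $I(w,G)$ be the
rate, per unit of $z$, at which a free center produces a droplet. The
number of droplets $N(z)$ obeys
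\begin{align}
E(z,w)&=\int_0^z I(w,G(x))\,dx, \label{E}\\
N(z)&=\int \frac{1-\exp(-\kappa(w)E(z,w))}{\kappa(w)}\,\eta(dw), \label{N}\\
G(z)&=p\int_0^z (z-x)^{p-1}N(x)\,dx. \label{G}
\end{align}
We call $E$ the exposure and put $\Nt=N(\infty)$. Ordinary centers have
$\kappa=1$, and the fraction $\theta=e^{-E}$ of them is free. With
$\kappa\equiv1$ and $p=3$ these are the equations of \cite{K1} before any
approximation of the rate. We allow $0\le\kappa\le1$. For $\kappa=0$ the
integrand in (\ref{N}) means $E$, which describes homogeneous nucleation.

We call (\ref{E})--(\ref{G}) the \emph{general system} when each
$I(w,\cdot)$ is nonnegative, nonincreasing and Lipschitz on $[0,\infty)$
with a constant $L(w)$, and
\[
0<\int I(w,0)\,\eta(dw)<\infty,\qquad \int L(w)\,\eta(dw)<\infty .
\]
The true rates vanish for $G\ge\Phi_*$, so continuing the solution beyond
this level adds no droplets.

In \cite{K1} the barrier is $\Delta F(\zeta,w)=\Delta F(\zeta,0)-\lambda w$.
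Then
\[
I(w,G)=k\,r(G),\qquad k=k_*e^{\lambda w},\qquad r(0)=1 .
\]
We assume that $r\ge0$ is Lipschitz and nonincreasing, decreases strictly
while it is positive, and decays at least exponentially. It may vanish
beyond some level, so the unlinearized rate is allowed. The linearized
barrier of \cite{K1} gives $r=e^{-G}$ after a change of the units of $G$
and $\eta$. With $k$ as the type, the equations become
\begin{equation}\label{sep}
u(z)=\int_0^z r(G(x))\,dx,\qquad N(z)=\varphi(u(z)),
\end{equation}
together with (\ref{G}). The spectrum enters only through
\begin{equation}\label{phi}
\varphi(u)=\eta_0+ju+\int_{(0,\infty)}(1-e^{-ku})\,\eta(dk).
\end{equation}
Here $\eta_0\ge0$ counts centers which act at once, and $j\ge0$ is the
homogeneous rate. We call this the \emph{separable system}. We require only
that $\varphi\not\equiv0$ and $\int\min(1,k)\,\eta(dk)<\infty$.

Functions of the form (\ref{phi}) are the Bernstein functions. We use these
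standard facts \cite[Chapter 3]{SSV}: they are nondecreasing, concave and
analytic on $(0,\infty)$; the triple $(\eta_0,j,\eta)$ is determined by
$\varphi$; and a finite pointwise limit of Bernstein functions is again
one. Let $\mathcal K$ be the set of those with $\varphi(1)=1$. They satisfy
$\min(1,u)\le\varphi(u)\le\max(1,u)$. By Helly's selection theorem
$\mathcal K$ is sequentially compact for pointwise convergence on
$(0,\infty)$.

Square brackets will show the dependence on the spectrum, as in
$\Nt[\varphi]$. We put $u_\infty=u(\infty)$, so that
$\Nt=\varphi(u_\infty)$. The length $\ell$ of the size spectrum is defined
by $r(G(\ell))=1/e$, and the function $r(G(\ell z))$ is called its
\emph{form}. For $r=e^{-G}$ this is the function whose universality is
discussed in \cite{K1}.

\section{Iteration procedure}

Let $P$ be the operator which takes $G$ to the right side of (\ref{G}),
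with $N$ computed from $G$. Following \cite{K1}, put $G^{[0]}=0$ and
$G^{[i+1]}=PG^{[i]}$.

\begin{statement}\label{s:ex}
Each of the two systems has a unique continuous solution $G\ge0$. It is
the limit of the iterations and lies between any two consecutive ones. If
$\varphi_i\to\varphi\not\equiv0$ pointwise, then
$G[\varphi_i]\to G[\varphi]$ uniformly on bounded intervals, and the
finite positive numbers $u_\infty$, $\Nt$ and $\ell$ converge as well.
\end{statement}

\begin{proof}
Fix a bounded interval and let $\|\cdot\|_z$ be the maximum norm on
$[0,z]$. In the general system, two functions $G,\tilde G$ give
\[
|N(z)-\tilde N(z)|\le z\,\|G-\tilde G\|_z\int L\,d\eta .
\]
In the separable system all iterations and solutions obey
$0\le G\le z^p\varphi(z)$, whence $\mathrm{const}\cdot z\le u(z)\le z$ with
a positive constant. Also
$|u-\tilde u|\le \mathrm{const}\cdot z\|G-\tilde G\|_z$, and
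$\varphi'(u)\le\varphi(u)/u$ by concavity. So again
$|N-\tilde N|\le\mathrm{const}\,\|G-\tilde G\|_z$. In both cases
\begin{equation}\label{lip}
\|PG-P\tilde G\|_z\le C\int_0^z\|G-\tilde G\|_x\,dx .
\end{equation}
This gives uniqueness, and convergence at the rate $(Cz)^i/i!$. The
operator $P$ reverses order, so the iterations lie alternately below and
above $G$.

If $\varphi_i\to\varphi$, one constant $C$ serves for all the operators
$P_i$, and $P_iG\to PG$ uniformly by dominated convergence. Gronwall's
inequality gives $G[\varphi_i]\to G[\varphi]$. Finally,
\begin{equation}\label{mono}
G(z)/z^p=p\int_0^1(1-t)^{p-1}N(tz)\,dt
\end{equation}
is positive and nondecreasing. Hence $G$ increases strictly to infinity,
which gives the convergence of $\ell$. The bound $G(z)\ge G(1)z^p$ for
$z\ge1$ makes the tails of $\int r(G)\,dz$ uniformly small, so $u_\infty$
and $\Nt$ converge too.
\end{proof}

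Three properties of the separable system will be used below.

First, the function $G(\mu z)$ solves the system with
$\varphi^{(\mu)}(u)=\mu^p\varphi(\mu u)$. This \emph{rescaling} preserves
the form of the spectrum, and
\begin{equation}\label{scale}
\Nt[\varphi^{(\mu)}]=\mu^p\Nt[\varphi],\qquad
u_\infty[\varphi^{(\mu)}]=u_\infty[\varphi]/\mu .
\end{equation}
Since $\mu^p\varphi(\mu)$ increases strictly from $0$ to $\infty$, exactly
one rescaling of $\varphi$ lies in $\mathcal K$.

Second, the number
\begin{equation}\label{Q}
Q[\varphi]=\Nt u_\infty^{\,p}=u_\infty^{\,p}\,\varphi(u_\infty)
\end{equation}
is unchanged by rescaling. It is continuous and positive on $\mathcal K$,
so it lies between two positive constants. Therefore
\begin{equation}\label{large}
u_\infty[c\varphi]\to0,\qquad \Nt[c\varphi]\to\infty\qquad(c\to\infty).
\end{equation}

Third, $G$ on any interval $[0,z_0]$ determines $\varphi$. Indeed, it
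determines $u$ by (\ref{sep}), and it determines $N$ because the Abel
operator in (\ref{G}) is injective. So $\varphi$ is known on an interval,
and by analyticity everywhere.

\section{Comparison of two systems}

New centers produce droplets, but these take vapor away from the old
centers. The net effect is not evident, and $P$ does not preserve order.
We shall therefore compare two systems at equal depletion instead of equal
$z$. In this section the system is the general one, and $Z(g)$ is the
inverse function of $G$.

\begin{statement}\label{s:comp}
Let two general systems have the same rates $I$, and let $\eta_1\ge\eta_2$
and $\kappa_1\le\kappa_2$. Then for all $g>0$ and all $w$
\begin{equation}\label{comp}
N_1(Z_1(g))\ge N_2(Z_2(g)),\qquad E_1(Z_1(g),w)\le E_2(Z_2(g),w).
\end{equation}
\end{statement}

\begin{proof}
Add to the first system a new type with $I\equiv1$, $\kappa=0$ and weight
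$\varepsilon>0$. By (\ref{lip}) the solution depends continuously on
$\varepsilon$, and so does $Z_1(g)$. It is thus enough to prove
(\ref{comp}) for $\varepsilon>0$.

The total rate
\begin{equation}\label{R}
R(z)=N'(z)=\int I(w,G(z))\,e^{-\kappa E(z,w)}\,\eta(dw)
\end{equation}
is continuous and nonincreasing, and $R_1\ge\varepsilon$. Let $x_i(n)$ be
the inverse function of $N_i$, that is, the birth coordinate of the droplet
with number $n$. We have $x_i'=1/R_i(x_i)$ for $n<\Nt_i$. We put
$x_2(n)=\infty$ for $n\ge\Nt_2$. With $V_i(g)=G_i'(Z_i(g))$,
\begin{equation}\label{lag}
G_i(z)=\int (z-x_i(m))_+^p\,dm,\qquad
E_i(Z_i(g),w)=\int_0^g\frac{I(w,g')}{V_i(g')}\,dg' .
\end{equation}

\emph{Step 1.} Fix $g>0$ and put $z_i=Z_i(g)$, $n_i=N_i(z_i)$. We show that
if $x_2-x_1$ is nondecreasing on $[0,n_1]$, then $n_1\ge n_2$ and
$V_1(g)\ge V_2(g)$.

If $n_2>n_1$, then for all $m\le n_1$
\[
z_2-x_2(m)>x_2(n_1)-x_2(m)\ge x_1(n_1)-x_1(m)=z_1-x_1(m).
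\]
This gives $G_2(z_2)>G_1(z_1)$, which is false. So $n_1\ge n_2$, and the
sizes $b_i(m)=(z_i-x_i(m))_+$ satisfy
\[
\int_0^{n_1}b_1^p\,dm=\int_0^{n_1}b_2^p\,dm=g,\qquad
V_i(g)=p\int_0^{n_1}b_i^{p-1}\,dm .
\]
The difference $(z_1-x_1)-(z_2-x_2)$ is nondecreasing. Hence there is $m_0$
with $b_1<b_2$ for $m<m_0$ and $b_1\ge b_2$ for $m>m_0$. The equality of
the integrals forces $m_0<n_1$, so $b=b_1(m_0)>0$. The function
\[
M(t)=\frac{t^{p-1}}{p-1}-\frac{t^p}{pb}
\]
increases on $[0,b]$ and decreases on $[b,\infty)$. We have
$b\le b_1\le b_2$ before $m_0$, and $b_2\le b_1\le b$ after it. In both
ranges $M(b_1)\ge M(b_2)$. On integration the terms of power $p$ cancel,
and $V_1(g)\ge V_2(g)$ remains.

\emph{Step 2.} We show that $R_1(x_1(n))>R_2(x_2(n))$ for all $n<\Nt_2$.
This holds at $n=0$. Suppose that equality first occurs at $n_*$. Then
$x_2-x_1$ is nondecreasing on $[0,n_*]$. By (\ref{lag}) the levels
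$g_i=G_i(x_i(n_*))$ satisfy $g_1\le g_2$. Step 1 applies to every
$g\le g_1$, so (\ref{lag}) also gives
\[
E_1(x_1(n_*),w)\le E_2(x_2(n_*),w).
\]
Moreover $I(w,g_1)\ge I(w,g_2)$. Now (\ref{R}) gives
$R_1(x_1(n_*))\ge R_2(x_2(n_*))+\varepsilon$, a contradiction.

Thus $x_2-x_1$ is nondecreasing everywhere, and Step 1 applies to all $g$.
Together with (\ref{lag}) this proves (\ref{comp}).
\end{proof}

\begin{statement}\label{s:add}
In the general system, for any spectra $\eta,\eta'$ and any $c\ge1$,
\begin{gather}
\max(\Nt[\eta],\Nt[\eta'])\le\Nt[\eta+\eta']\le\Nt[\eta]+\Nt[\eta'],
\label{add}\\
c^{\,p/(p+1)}\,\Nt[\eta]\le\Nt[c\eta]\le c\,\Nt[\eta]. \label{dil}
\end{gather}
\end{statement}

\begin{proof}
Let $g\to\infty$ in (\ref{comp}). The first inequality gives the lower
bound in (\ref{add}). The second shows that adding centers cannot raise any
final exposure. By (\ref{N}) this gives both upper bounds.

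It remains to prove the lower bound in (\ref{dil}). In the system
$(c\eta,\kappa)$ substitute $z=\mu\tilde z$, $E=\mu\tilde E$ and
$N=\mu^{-p}\tilde N$, where $\mu=c^{-1/(p+1)}\le1$. The result is the
system $(\eta,\mu\kappa)$. By Statement \ref{s:comp} it produces at least as
many droplets as $(\eta,\kappa)$.
\end{proof}

Neither exponent in (\ref{dil}) can be improved. For one sort of centers,
$\varphi=1-e^{-u}$, Statement \ref{s:main} below shows that they are
approached at high and at low concentration respectively.

\section{Reconstruction of the activity spectrum}

From now on the system is separable. For $0\le n<\Nt$ put
\[
x(n)=\inf\{z>0:N(z)>n\},\qquad \psi(n)=\inf\{u>0:\varphi(u)>n\}.
\]
Both functions are continuous, vanish for $n\le\eta_0$ and increase strictly
afterwards. The first formula in (\ref{lag}) still holds. The exposure
remaining after the birth of the droplet with number $n$ is
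\begin{equation}\label{T}
T(n)=u_\infty-\psi(n)=\int_0^\infty r\bigl(G(x(n)+t)\bigr)\,dt .
\end{equation}
It is positive, so $r(G)>0$ at $x(n)$ and a little beyond.

\begin{statement}\label{s:slide}
Let $\Nt[\varphi_1]=\Nt[\varphi_2]=\Nt$. If $T_1(n)\ge T_2(n)$ for all
$n<\Nt$, then $\varphi_1=\varphi_2$.
\end{statement}

\begin{proof}
Put $\Delta=x_1-x_2$. This function is continuous on $[0,\Nt)$, and
$\Delta(0)=0$. For a given $n$ put $Y_i(t)=G_i(x_i(n)+t)$. By (\ref{T}) the
hypothesis excludes the following situation:
\begin{equation}\label{bad}
Y_1\ge Y_2\ \text{for all }t>0,\quad\text{and}\quad
Y_1>Y_2\ \text{at some $t$ with }r(Y_2)>0 .
\end{equation}
We shall produce it whenever $\Delta\not\equiv0$.

We first show that $\Delta$ is bounded above. By concavity
$N(z)\ge\Nt u(z)/u_\infty$ in each system. So the mean birth coordinate is
finite:
\[
\bar x=\frac1{\Nt}\int_0^{\Nt}x(m)\,dm
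\le\int_0^\infty\Bigl(1-\frac{u(z)}{u_\infty}\Bigr)dz<\infty .
\]
If $\Delta(n)>\bar x_1$, Jensen's inequality gives
\[
Y_1\ge\Nt\,(x_1(n)+t-\bar x_1)^p>\Nt\,(x_2(n)+t)^p\ge Y_2,
\]
which is (\ref{bad}). Hence $S=\sup\Delta$ is finite.

Suppose that $\Delta\not\equiv0$. Then $\Delta$ is not constant, and we can
choose $m_1<\Nt$ with $\delta=\int_0^{m_1}(S-\Delta)\,dm>0$. Put
$a(m)=x_2(n)+t-x_2(m)$, a nonincreasing function of $m$. By the convexity
of $y_+^p$,
\begin{align}
Y_1-Y_2&=\int_0^{\Nt}\Bigl[\bigl(a(m)+\Delta(n)-\Delta(m)\bigr)_+^p
-a(m)_+^p\Bigr]dm\nonumber\\
&\ge p\int_0^{\Nt}a(m)_+^{p-1}\bigl(\Delta(n)-\Delta(m)\bigr)\,dm\nonumber\\
&\ge p\,\Bigl[\delta\,a(m_1)_+^{p-1}
-\Nt\,\bigl(S-\Delta(n)\bigr)\,a(0)^{p-1}\Bigr]. \label{key}
\end{align}

If the supremum is attained, choose $n$ with $\Delta(n)=S$. Then
$Y_1\ge Y_2$, strictly when $x_2(n)+t>x_2(m_1)$. Since $r(G_2)>0$ a little
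beyond both $x_2(n)$ and $x_2(m_1)$, we obtain (\ref{bad}).

If it is not attained, then $\Delta(n)\to S$ along some sequence
$n\to\Nt$. Fix $m_2\in(m_1,\Nt)$. For $n\ge m_2$ and all $t$ we have
$a(m_1)\ge\vartheta\,a(0)$. Here $\vartheta=1$ if $x_2(m_1)=0$, and
$\vartheta=1-x_2(m_1)/x_2(m_2)>0$ otherwise. Choose $n\ge m_2$ with
$\Nt(S-\Delta(n))<\delta\vartheta^{p-1}$. Then (\ref{key}) gives $Y_1>Y_2$
for all $t>0$, which is (\ref{bad}) again.

Therefore $x_1=x_2$. Hence $G_1=G_2$ and $\varphi_1=\varphi_2$.
\end{proof}

Multiplying the whole spectrum by $c$ at fixed $\Phi_*$ replaces $\varphi$
by $c\varphi$. The final numbers of droplets in such a series of processes
contain all the information about the spectrum.

\begin{statement}\label{s:inv}
If $\Nt[c\varphi_1]=\Nt[c\varphi_2]$ for all $c\ge c_0>0$, then
$\varphi_1=\varphi_2$. So the two activity spectra coincide.
\end{statement}

\begin{proof}
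The function $\nu(c)=\Nt[c\varphi_i]/c=\varphi_i(u_\infty[c\varphi_i])$ is
continuous and is the same for $i=1,2$. By (\ref{large}) it tends to
$\varphi_i(0+)$, so both spectra have the same $\eta_0$. If one $\varphi_i$
is constant, then $\nu\equiv\eta_0$. The other then takes the value $\eta_0$
at some $u>0$ and is the same constant.

Otherwise both functions increase strictly. Let $\psi_i$ be their inverses,
extended by zero to $[0,\eta_0]$. The difference $D=\psi_1-\psi_2$ is
continuous on $[0,\nu(c_0)]$. Suppose that it does not vanish there
identically. After exchanging the indices if necessary, it has a positive
maximum at some $\nu_*>\eta_0$. By continuity $\nu_*=\nu(c)$ for some
$c\ge c_0$. For the spectra $c\varphi_1$ and $c\varphi_2$ we then have
\[
T_1(n)-T_2(n)=D(\nu_*)-D(n/c)\ge0,\qquad 0\le n<c\nu_* .
\]
Statement \ref{s:slide} gives $\varphi_1=\varphi_2$, contrary to
$D(\nu_*)>0$. So $D\equiv0$, and the analytic functions $\varphi_i$ agree
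on an interval and hence everywhere.
\end{proof}

\section{Universal solutions}

For $0\le\beta\le1$ let $G_\beta$, $u_\beta$ be the solution with
$\varphi=u^\beta$:
\begin{equation}\label{univ}
G_\beta(z)=p\int_0^z(z-x)^{p-1}u_\beta(x)^\beta\,dx,\qquad
u_\beta(z)=\int_0^z r(G_\beta(x))\,dx .
\end{equation}
Put $Q_\beta=Q[u^\beta]=u_\beta(\infty)^{p+\beta}$. For $p=3$ and
$r=e^{-G}$, the value $\beta=1$ gives the pseudo homogeneous solution of
\cite{K1}, and $\beta=0$ gives its wide spectrum solution $G=z^3$. The
intermediate values correspond to densities proportional to
$e^{-\beta\lambda w}$, because
\begin{equation}\label{stable}
\int_0^\infty(1-e^{-ku})\,k^{-1-\beta}\,dk
=\frac{\Gamma(1-\beta)}{\beta}\,u^\beta .
\end{equation}
Here and below $\Gamma$ is Euler's function. The following is our main
result.

\begin{statement}\label{s:main}
Fix any spectrum $\varphi$ and let $c\to\infty$ (respectively $c\to0$).
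The following conditions are equivalent.
\begin{itemize}
\item[(a)] The form of the size spectrum for $c\varphi$ converges at
every $z>0$.
\item[(b)] The ratio $\Nt[ac\varphi]/\Nt[c\varphi]$ converges for every
$a>0$.
\item[(c)] There is $\beta\in[0,1]$ such that
$\varphi(\mu u)/\varphi(\mu)\to u^\beta$ for every $u>0$ as $\mu\to0$
(respectively $\mu\to\infty$).
\end{itemize}
When they hold, the limit in (a) is the form of $G_\beta$, and the limit in
(b) is $a^{p/(p+\beta)}$. Different $\beta$ give different forms. Moreover,
\begin{equation}\label{asym}
u_\infty[c\varphi]\sim U,\qquad \Nt[c\varphi]\sim c\,\varphi(U),
\qquad\text{where}\quad c\,U^p\varphi(U)=Q_\beta .
\end{equation}
\end{statement}

\begin{proof}
Define $\mu=\mu(c)$ by $c\mu^p\varphi(\mu)=1$. This is a decreasing
continuous bijection of $(0,\infty)$ onto itself. The function
\[
\chi_c(u)=\varphi(\mu u)/\varphi(\mu)
\]
is the rescaling of $c\varphi$ which lies in $\mathcal K$. By
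(\ref{scale}), the form, the number $Q$ and the ratio in (b) can all be
computed from $\chi_c$ in place of $c\varphi$. Condition (c) says that
$\chi_c\to u^\beta$.

Let (c) hold. Statement \ref{s:ex} gives (a), (b) and
$Q[c\varphi]\to Q_\beta$. The function $au^\beta$ is the rescaling of
$u^\beta$ by the factor $a^{1/(p+\beta)}$, so the limit in (b) is
$a^{p/(p+\beta)}$. The index $u\varphi'/\varphi$ always lies in $[0,1]$.
Hence (\ref{Q}) and $Q[c\varphi]\to Q_\beta$ imply (\ref{asym}).

Let (a) hold. Suppose that $\chi,\tilde\chi\in\mathcal K$ have the same
form, with lengths $\ell,\tilde\ell$. The function $r$ is injective where
it is positive, so the solutions for $\chi^{(\ell)}$ and
$\tilde\chi^{(\tilde\ell)}$ agree on $[0,1]$. By Section 3, $\tilde\chi$ is
a rescaling of $\chi$, and so $\tilde\chi=\chi$. In particular different
$\beta$ give different forms. By Statement \ref{s:ex} all limit points of
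$\chi_c$ have the same form. Since $\mathcal K$ is compact, $\chi_c$
converges to some $\chi$. The identity
\[
\frac{\varphi(\mu uv)}{\varphi(\mu)}=
\frac{\varphi(\mu uv)}{\varphi(\mu v)}\,\frac{\varphi(\mu v)}{\varphi(\mu)}
\]
gives $\chi(uv)=\chi(u)\chi(v)$. Being continuous, nondecreasing and
concave, $\chi$ equals $u^\beta$ with $0\le\beta\le1$. This is (c).

Let (b) hold, with the limit $h(a)$. The same identity for $\Nt$ gives
$h(aa')=h(a)h(a')$. For any limit point $\chi$ of $\chi_c$ we have
$h(a)=\Nt[a\chi]/\Nt[\chi]$, which is positive and continuous. So
$h(a)=a^\sigma$, and $\sigma>0$ by (\ref{large}). For all $a,v>0$,
\[
\Nt[a\chi^{(v)}]=v^pa^\sigma\Nt[\chi]=\Nt[a\,v^{p/\sigma}\chi].
\]
Statement \ref{s:inv} now gives $\chi^{(v)}=v^{p/\sigma}\chi$. At $u=1$
this reads $\chi(v)=v^{p/\sigma-p}$. Thus all limit points are the same
power. Its exponent lies in $[0,1]$ because $\chi\in\mathcal K$, and (c)
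follows.
\end{proof}

Under these conditions the exhaustion of the centers and the distribution
of all droplets become universal too. Measure $z$ in units of $\mu(c)$, and
count $w$ from the activity at which half of the centers finally remain
free. Then Statement \ref{s:ex} gives, for $z>0$,
\begin{equation}\label{theta}
\theta(z,w)\to\exp\Bigl(-e^{\lambda w}\,
\frac{u_\beta(z)}{u_\beta(\infty)}\,\ln2\Bigr),\qquad
\frac{N(z)}{\Nt}\to\Bigl(\frac{u_\beta(z)}{u_\beta(\infty)}\Bigr)^{\beta}.
\end{equation}
At $\beta=0$ the first formula is the wide spectrum law of \cite{K1}.

Condition (c) can be read off the spectrum directly. Let $j=0$, and let
$H(k)=\eta_0+\eta((k,\infty))$ be the number of centers with rates above
$k$. Then
\[
\varphi(u)/u=\int_0^\infty e^{-uk}H(k)\,dk .
\]
A function $f$ varies regularly with index $\alpha$ if
$f(ak)/f(k)\to a^\alpha$ for all $a>0$. By Karamata's Tauberian theorem
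\cite[\S1.7]{BGT}, this Laplace transform varies regularly at $0$ (at
$\infty$) with index $\beta-1$ if and only if $\int_0^kH$ does so at
$\infty$ (at $0$) with index $1-\beta$. For $\beta<1$ the monotone density
theorem makes this equivalent to the regular variation of $H$ with index
$-\beta$. So, with $H$ regarded as a function of the activity, the law with
$\beta<1$ appears if and only if
\begin{equation}\label{tail}
\frac{H(w+y)}{H(w)}\to e^{-\beta\lambda y}\quad\text{for all }y .
\end{equation}
Here $w\to+\infty$ for $c\to\infty$, and $w\to-\infty$ for $c\to0$. The law
$\beta=1$ appears if and only if $\int_0^kH$ has index $0$.

Thus the wide spectrum law requires that $H$ change by a vanishing fraction
when the barrier changes by one thermal unit. Width alone is not enough.
The density $e^{-\beta\lambda w}$ with $0<\beta<1$ is infinitely wide, yet
it gives the form of $G_\beta$ at every concentration.

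There are also spectra with no limit law. Take $2^{-i/2}$ centers with the
rate $k=2^i$ for each integer $i$. Then $\varphi(2u)=2^{1/2}\varphi(u)$, so
only $\beta=1/2$ is possible, but the step function $H$ violates
(\ref{tail}).

\section{Equation on the parameters}

Let $U(q)$ be the root of $U^p\varphi(U)=q$. By (\ref{Q}),
$\Nt=\varphi(U(Q))$ exactly. This relation takes the place of the
monodisperse algebraic equations of \cite{K1,K4}. It remains to locate $Q$
without passing to a limit.

\begin{statement}\label{s:Q}
The constant $Q_\beta$ increases strictly with $\beta$, and every spectrum
has $Q_0\le Q[\varphi]\le Q_1$. If
$0\le\beta_-\le u\varphi'(u)/\varphi(u)\le\beta_+\le1$ for
$0<u\le U(Q_1)$, then
\begin{equation}\label{bracket}
\varphi\bigl(U(Q_{\beta_-})\bigr)\le\Nt\le\varphi\bigl(U(Q_{\beta_+})\bigr).
\end{equation}
The bounds are attained by $\varphi=u^{\beta_-}$ and $\varphi=u^{\beta_+}$.
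\end{statement}

\begin{proof}
For $0<t<1$ put $\Pi(t)=\varphi(tu_\infty)/\varphi(u_\infty)$. This function
is unchanged by rescaling. We claim that $\Pi_1\ge\Pi_2$ implies
$Q[\varphi_1]<Q[\varphi_2]$, unless one spectrum is a rescaling of the
other.

Rescale the spectra so that their $\Nt$ coincide, and write
$v_i=u_\infty[\varphi_i]$. The inequality $\Pi_1\ge\Pi_2$ gives
$\psi_1/v_1\le\psi_2/v_2$. If $Q[\varphi_1]\ge Q[\varphi_2]$, then
$v_1\ge v_2$ and
\[
T_1=v_1(1-\psi_1/v_1)\ge v_2(1-\psi_2/v_2)=T_2 .
\]
Statement \ref{s:slide} then gives $\varphi_1=\varphi_2$, which proves the
claim.

For $\varphi=u^\beta$ we have $\Pi=t^\beta$, so $Q_\beta$ increases
strictly. Every spectrum has $t\le\Pi(t)\le1$, so $Q_0\le Q\le Q_1$ and
$u_\infty\le U(Q_1)$. Integrating the bounds on $u\varphi'/\varphi$ now
gives $t^{\beta_+}\le\Pi(t)\le t^{\beta_-}$. Hence
$Q_{\beta_-}\le Q\le Q_{\beta_+}$, which is (\ref{bracket}).
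\end{proof}

In the setting of \cite{K1} the constants can be given almost explicitly.

\begin{statement}\label{s:const}
Let $p=3$, $r=e^{-G}$ and $s=3+\beta$. Then
\begin{equation}\label{qb}
q_\beta\le Q_\beta\le1.0065^{\,s}\,q_\beta,\qquad
q_\beta=\frac{(\beta+1)(\beta+2)(\beta+3)}{6}\,
\Gamma\Bigl(1+\frac1s\Bigr)^{s}.
\end{equation}
\end{statement}

\begin{proof}
The first iteration gives
\[
G_\beta(z)\le y(z)=\frac{6z^s}{(\beta+1)(\beta+2)(\beta+3)} .
\]
Hence $u_\beta(\infty)\ge\int_0^\infty e^{-y}dz=q_\beta^{1/s}$, which is the
lower bound.

By Jensen's inequality $u_\beta\ge z\exp(-y/(s+1))$, so
$u_\beta^\beta\ge z^\beta(1-\beta y/(s+1))$. Substitution into (\ref{univ})
gives
\[
G_\beta\ge y-\omega y^2,\qquad
\omega=\frac{\beta(\beta+1)}{4(\beta+4)(2\beta+5)}\le\frac1{70}.
\]
For $y\le10$ it follows that $e^{-G_\beta}\le e^{-y}+\omega y^2e^{-6y/7}$.
The integral of the last term over $z>0$, divided by $q_\beta^{1/s}$, is
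\[
\frac{\beta(\beta+1)}{4(2\beta+5)(\beta+3)^2}\Bigl(\frac76\Bigr)^{2+1/s}
\le\frac1{224}\Bigl(\frac76\Bigr)^{7/3}<0.00641 .
\]
Here we used that the first fraction increases on $[0,1]$.

Let $y(z_0)=10$. By (\ref{mono}), $G_\beta\ge\frac{60}7(z/z_0)^3$ for
$z\ge z_0$. Also $z_0/q_\beta^{1/s}=10^{1/s}/\Gamma(1+1/s)<2.5$. So
\[
\int_{z_0}^\infty e^{-G_\beta}dz\le\frac{7z_0}{180}\,e^{-60/7}
<2\cdot10^{-5}\,q_\beta^{1/s}.
\]
Altogether $u_\beta(\infty)\le1.0065\,q_\beta^{1/s}$.
\end{proof}

In particular $Q_0=\Gamma(4/3)^3\approx0.712$ and $2.69<Q_1<2.78$. For
$p=3$ the derivative of $\ln\varphi(U(q))$ with respect to $\ln q$ is at most
$1/4$. So the use of $q_\beta$ instead of $Q_\beta$ in (\ref{asym}) or
(\ref{bracket}) changes the number of droplets by at most $0.65\%$. We give
two examples with $p=3$, $r=e^{-G}$ and $\lambda=1$.

The flat spectrum of \cite{K1}, with its parameter $A$, is a rescaling of
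$c\varphi$ with
\[
c=A^{-4},\qquad \varphi(u)=\int_0^u\frac{1-e^{-t}}{t}\,dt .
\]
So $\beta=1$ for $A\to0$ and $\beta=0$ for $A\to\infty$, which explains why
only these two laws were seen there. Let $\gamma$ be Euler's constant. By
(\ref{asym}), as $A\to\infty$ the number of droplets divided by the density
of the centers is
\[
\ln U+\gamma+o(1),\qquad U^3(\ln U+\gamma)=\Gamma(4/3)^3A^4 .
\]

For the second example take $k=e^w$ and a density proportional to
$\exp(-w^2/2d)$. Write $\mu(c)=e^{-w_0}$. Then $\chi_c(u)$ is proportional
to
\[
\int_{-\infty}^\infty\bigl(1-\exp(-ue^y)\bigr)
\exp\Bigl(-\frac{w_0}{d}\,y-\frac{y^2}{2d}\Bigr)dy .
\]
Let $d\to\infty$, and choose $c$ so that $w_0/d\to\beta\in(0,1)$. Dominated
convergence and (\ref{stable}) give $\chi_c\to u^\beta$. By Statement
\ref{s:ex}, formulas (\ref{asym}) and (\ref{theta}) hold in this limit as
well. A broad Gaussian spectrum thus passes through all the intermediate
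universal solutions as the concentration grows.

\section{Concluding remarks}

The limit law can be identified by counting droplets alone. If $\ln\Nt$ as
a function of $\ln c$ approaches the slope $\sigma$, then for free-molecular
growth $3/4\le\sigma\le1$, and the size spectrum approaches the solution with
$\beta=3(1-\sigma)/\sigma$. Once $\Nt$ is known, the later consumption of
the vapor is described as in \cite{K1}.

Statement \ref{s:add} is a property of decay. Under continued cooling a few
active nuclei can suppress homogeneous nucleation and lower the total number
of particles, as is known for cirrus clouds \cite{KL}. In the general system
considered here this cannot happen, whatever the activities and
sensitivities of the added centers.

All the statements are exact consequences of the quasistationary equations,
which we have taken as given. The classification and the reconstruction
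assume a common dependence $r(G)$ for all centers. Statement \ref{s:inv}
gives uniqueness but no estimate of the sensitivity to errors in the data.
Such an estimate, and the classification for unequal sensitivities, are not
obtained here.

\end{document}
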